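\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\bb{\mathbf{b}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Truncated conditional volatility]{McKean--Vlasov equations with a truncated conditional volatility, with an application to the coupling of index and stocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic differential equations (SDEs) in which an independent noise is added to one component of a diffusion. The variance of this noise is the positive part of the gap between a target variance and the conditional expectation of the variance already present. We prove global existence from a deterministic starting point at which the gap is positive. No smallness is assumed, the marginal laws are not known in advance, and the diffusion matrix may degenerate. This answers the existence question for the model of a stock and an index introduced by Jourdain and Sbai in 2009. Their untruncated equation is solvable under a pointwise bound on the stock's beta, but can fail to be solvable under the weaker bound that they proposed. The proof combines a weighted entropy estimate with the compactness argument used by Lacker, Shkolnikov and Zhang to invert the Markovian projection.
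\end{abstract}
\maketitle

\section{Introduction}

We are concerned with SDEs that appear when a given It\^o process is to be completed, by an independent noise, to a process with prescribed marginal laws. By the mimicking theorem of \textsc{Gy\"ongy} \cite{Gyo}, the variance to be added is the target variance minus a conditional expectation. The motivating example is the model of \textsc{Jourdain} and \textsc{Sbai} \cite[equation (12)]{JS} for an index $I$ and a stock $S$. With zero rates and dividends it reads
\begin{equation}\label{JS}
\begin{cases}
\;\mathrm{d}S_t/S_t=\beta\sigma(t,I_t)\dd B_t+\sqrt{v_{\rm loc}(t,S_t)-\beta^2\,\E[\sigma^2(t,I_t)|S_t]}\dd W_t, & S_0=s_0,\\
\;\mathrm{d}I_t/I_t=\sigma(t,I_t)\dd B_t, & I_0=i_0,
\end{cases}
\end{equation}
where $B$ and $W$ are independent Brownian motions. The existence of a solution is left open in \cite[Section 3.1.2]{JS}. There are two obstacles. The conditional expectation sits in the diffusion coefficient, and the expression under the square root may turn negative.

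To deal with the second obstacle, we bound that expression from below by a constant $\delta\ge0$. The choice $\delta=0$ amounts to taking its positive part. In logarithmic coordinates, and with a general factor $Y$ in $\R^n$, we arrive at the following system for $Z=(X,Y)$:
\begin{equation}\label{main}
\begin{cases}
\;\mathrm{d}X_t=h(t,Z_t)\cdot\mathrm{d}B_t+\sqrt{\lambda(t,X_t)}\dd W_t-\frac12\big(k(t,Z_t)+\lambda(t,X_t)\big)\dd t,\\
\;\mathrm{d}Y_t=b(t,Z_t)\dd t+\gamma(t,Z_t)\dd B_t,\\
\;\lambda(t,X_t)=\max\big\{\delta,\;v(t,X_t)-\E[k(t,Z_t)|X_t]\big\}.
\end{cases}
\end{equation}
Here $k=|h|^2$, the Brownian motion $B$ may have any finite dimension, and $Z_0=z_0=(x_0,y_0)$ is deterministic. A \emph{weak solution} on $[0,T]$ consists of a Borel function $\lambda$ and a weak solution of the first two equations, such that the third holds a.s.\ for a.e.\ $t$. The horizon $T$ is arbitrary.

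\begin{assumptionA} The data satisfy:
\begin{enumerate}[(a)]
\item The functions $b,\gamma,h,v$ are smooth and bounded together with all their derivatives. For some $\nu>0$ one has $\gamma\gamma^\top\ge\nu\,\mathrm{Id}$, $k\ge\nu$ and $v\ge\nu$.
\item With $\lambda_*=v(0,x_0)-k(0,z_0)$, one has $0\le\delta<\min\{\nu,\lambda_*\}$.
\end{enumerate}
\end{assumptionA}

Thus the sizes of $k$ and $v$ are compared only at the starting point. Our main result is the following.

\begin{theorem}\label{th:main}
Under Assumption A, the system \eqref{main} has a weak solution on $[0,T]$ with the following properties:
\begin{enumerate}
\item[\rm(i)] For a.e.\ $t$ the law of $X_t$ has a density $m(t,\cdot)$, and $\int_0^T t\int_\R\frac{m_x^2}{m}\dd x\dd t<\infty$.
\item[\rm(ii)] If $\delta>0$ and $b,\gamma,h$ do not depend on $x$, then the solution is strong. Moreover, pathwise uniqueness holds for the ordinary SDE obtained by freezing the function $\lambda$.
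\end{enumerate}
\end{theorem}

The second result describes the effect of the truncation on the marginal laws. Let $X^*$ be the target diffusion, $\mathrm{d}X^*_t=\sqrt{v(t,X^*_t)}\dd W_t-\frac12v(t,X^*_t)\dd t$ with $X^*_0=x_0$.

\begin{theorem}\label{th:calib}
Under Assumption A, take any weak solution of \eqref{main} and set
\[
\Delta_t=\big(\delta+\E[k(t,Z_t)|X_t]-v(t,X_t)\big)^+.
\]
\begin{enumerate}
\item[\rm(i)] For $t_1\le T$, one has $X_t\stackrel{d}{=}X_t^*$ for all $t\le t_1$ if and only if $\Delta_t=0$ a.s.\ for a.e.\ $t\le t_1$.
\item[\rm(ii)] There is $c>0$ such that, for each $\varphi\in C_b^\infty(\R)$ and some $C_\varphi,C'_\varphi<\infty$,
\[
\big|\E[\varphi(X_t)]-\E[\varphi(X_t^*)]\big|\le C_\varphi\int_0^t\E\big[(\delta+k(s,Z_s)-v(s,X_s))^+\big]\dd s\le C'_\varphi\,e^{-c/t}.
\]
\end{enumerate}
\end{theorem}

Conditional expectations in the drift are treated by \textsc{Dermoune} \cite{Der}, by \textsc{Jourdain}, \textsc{Leli\`evre} and \textsc{Roux} \cite{JLR}, and, with a common noise, by \textsc{Cardaliaguet} and \textsc{Jourdain} \cite{CJ}. \textsc{Bossy} and \textsc{Jabir} \cite{BJ} allow them in the diffusion coefficient of a component other than the one conditioned on. When a component's own diffusion coefficient involves conditioning on that component, attention has centered on the multiplicative equation of local stochastic volatility. For it, \textsc{Abergel} and \textsc{Tachet} \cite{AT} give a perturbative short-time result, and \textsc{Jourdain} and \textsc{Zhou} \cite{JZ} and \textsc{Mustapha} \cite{Mus} treat finitely valued factors under conditions on their range. \textsc{Djete} \cite{Dje} covers general uniformly elliptic systems whose diffusion coefficient is Lipschitz in unnormalized conditional moments, which excludes the quotient defining a conditional expectation. None of these results applies to \eqref{JS} or \eqref{main}. Once the truncation is active, \eqref{main} also differs from an exact calibration equation in two basic ways: the law of $X_t$ is no longer prescribed, and for $\delta=0$ ellipticity may be lost.

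Our compactness argument follows the work of \textsc{Lacker}, \textsc{Shkolnikov} and \textsc{Zhang} \cite{LSZ} on stationary solutions of the multiplicative equation. They multiply the joint density by the variance of $X$, up to a smooth factor. This time change moves the conditional expectation to entries of the diffusion matrix that the Fisher information estimate of \textsc{Bogachev}, \textsc{Krylov} and \textsc{R\"ockner} \cite{BKR} differentiates only in $y$. Compactness in $L^1$ follows, and conditional expectations are continuous in that topology. We keep this last step, but obtain our estimate from a time-dependent entropy, weighted by the variance $k+\lambda$ with $\lambda$ replaced by $v$. The derivative of $\lambda$ then survives. However, it enters through a quadratic form that is positive definite for all sizes of $k$ and $v$.

\subsection{Application to the coupling of index and stocks}

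In \eqref{JS}, the functions $\sigma^2$ and $v_{\rm loc}$ are the local variances fitted to the options on the index and on the stock, and $\beta$ is the regression coefficient of the stock's returns on those of the index. Jourdain and Sbai find in market data that the historical value of $\beta$ can be too large for the square root to be defined. They propose \cite[equation (11)]{JS} to choose
\begin{equation}\label{rule}
\beta\le\inf_{t,\,x>0}\frac{\sqrt{v_{\rm loc}(t,s_0x)}}{\sigma(t,i_0x)},
\end{equation}
and note that they have no proof that this makes calibration possible.

\begin{corollary}\label{cor}
Suppose that $\sigma(t,e^y)$ and $v_{\rm loc}(t,e^x)$ are smooth, bounded with all derivatives, and bounded below by positive constants. Let $0<\beta^2\sigma^2(0,i_0)<v_{\rm loc}(0,s_0)$.
\begin{enumerate}
\item[\rm(i)] With a positive part under the square root, \eqref{JS} has a weak solution on $[0,T]$.
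\item[\rm(ii)] If $\beta^2\sigma^2(t,i)\le v_{\rm loc}(t,s)$ for all $t,i,s$, then \eqref{JS} itself has a weak solution, and it reproduces the prices of all European options on the stock and on the index. If the difference of the two sides is bounded away from zero, there is a strong solution.
\item[\rm(iii)] There are such data, satisfying \eqref{rule} strictly, for which \eqref{JS} has no weak solution.
\end{enumerate}
\end{corollary}

The condition at the starting point is close to necessary. Indeed, any solution of \eqref{JS} satisfies $\beta^2\E[\sigma^2(t,I_t)]\le\E[v_{\rm loc}(t,S_t)]$, and one can let $t\downarrow0$. We do not prove that $\lambda$ is unique. Nor do we treat the model of \cite[Section 3.2]{JS}, in which many stocks are calibrated at once while feeding back into the index.

\subsection{Outline of the paper}

Section \ref{se:2} contains the analytic work. The weighted entropy estimate is proved in Subsection \ref{se:2.2}. Subsection \ref{se:2.3} constructs approximations to which it applies, and Subsection \ref{se:2.4} uses them to solve a non-degenerate version of \eqref{main} with uniform bounds. Theorem \ref{th:main} is deduced in Section \ref{se:3}. Section \ref{se:4} proves Theorem \ref{th:calib} and Corollary \ref{cor}.

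\section{Ingredients for the proof of Theorem \ref{th:main}}\label{se:2}

Assumption A is in force throughout. The constants $c,C\in(0,\infty)$ depend only on the data and on $T$, unless a subscript says otherwise.

\subsection{The Fokker--Planck equation}

Let $d=n+1$ and $z=(x,y)\in\R^d$. For a bounded Borel function $\lambda(t,x)\ge0$, put
\[
a=k+\lambda,\qquad
A=\begin{pmatrix}a&(\gamma h)^\top\\ \gamma h&\gamma\gamma^\top\end{pmatrix},\qquad
\bb=\begin{pmatrix}-a/2\\ b\end{pmatrix},\qquad
L\varphi=\tfrac12A:\nabla^2\varphi+\bb\cdot\nabla\varphi.
\]
We write $A^0$ for the matrix corresponding to $\lambda=0$. For $e=(e_1,e')\in\R\times\R^n$ we have $Ae\cdot e=|e_1h+\gamma^\top e'|^2+\lambda e_1^2$, so $A$ is uniformly elliptic whenever $\inf\lambda>0$. The Fokker--Planck equation is
\begin{equation}\label{FP}
\int\varphi\dd\mu_t=\int\varphi\dd\mu_0+\int_0^t\!\!\int L\varphi\dd\mu_s\dd s,\qquad\varphi\in C_c^\infty(\R^d),
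\end{equation}
for a weakly continuous curve of probability measures. We need two known facts. The second is a parabolic version of the estimate in \cite{BKR}.

\begin{proposition}[cf.\ \cite{Tre}, Theorem 2.5, and \cite{BKRS}, Theorem 7.4.1]\label{pr:known}
Let $(\mu_t)$ solve \eqref{FP}.
\begin{enumerate}
\item[\rm(i)] The first two equations of \eqref{main} have a weak solution with marginal laws $(\mu_t)$.
\item[\rm(ii)] If $A$ is uniformly elliptic and Lipschitz in $z$ uniformly in $t$, and $\mu_0$ is a non-degenerate Gaussian, then $\mu_t=p(t,z)\dd z$ for a.e.\ $t$, with $\int_0^T\!\int|\nabla p|^2/p\dd z\dd t<\infty$.
\end{enumerate}
\end{proposition}

Given a density $p(t,\cdot)$, we use the notation
\[
\langle\psi\rangle=\int\psi\,p\dd y,\qquad m=\langle1\rangle,\qquad
\E[\psi]=\int\psi\,p\dd z,\qquad\E[\psi|x]=\frac{\langle\psi\rangle}{m},\qquad\theta=\E[k|x].
\]
We set $\theta=\nu$ where $m=0$.

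\subsection{The main reweighting}\label{se:2.2}

Fix $\eps\in(0,1)$ with $\delta_\eps:=\delta+\eps\le\min\{\nu,\lambda_*\}$, and write $\tau=t+\eps$. Let $A_*$ be the value of $A$ at $(0,z_0)$ when $\lambda=\lambda_*$. Let $\Gamma(t,\cdot)$ be the Gaussian density with mean $z_0$ and covariance $\tau A_*$.

We call $(p,\lambda)$ a \emph{regular pair} if:
\begin{enumerate}[(a)]
\item $0\le\lambda\le2v$, and $p$ solves \eqref{FP} with $p(0,\cdot)=\Gamma(0,\cdot)$;
\item $\int_0^T\!\int|\nabla p|^2/p\dd z\dd t<\infty$;
\item $\partial_x(\lambda p)=\lambda_xp+\lambda p_x$ for a function $\lambda_x(t,x)$ with $\int_0^T\E[\lambda_x^2]\dd t<\infty$.
\end{enumerate}
For such a pair define
\[
g=-\nabla\log\Gamma=\frac{A_*^{-1}(z-z_0)}{\tau},\qquad r=\frac p\Gamma,\qquad q=\nabla\log r=\frac{\nabla p}{p}+g,\qquad u=\frac{(Aq)_1}{a}.
\]
The Cauchy--Schwarz inequality gives $au^2\le Aq\cdot q$. Since $a\ge\nu$, the quantity $Aq\cdot q$ controls $u$ even where $A$ degenerates. Distances from the starting point are measured by
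\[
\xi=1+\frac{|z-z_0|}{\sqrt\tau},\qquad\varrho=\xi+\frac{|\lambda-\lambda_*|}{\sqrt\tau}.
\]
Because $v(0,x_0)=k(0,z_0)+\lambda_*$, we have
\begin{equation}\label{sizes}
|g|\le\frac{C\xi}{\sqrt\tau},\qquad|A-A_*|+|v-a|\le C\sqrt\tau\,\varrho,\qquad\E[\xi^4]\le C.
\end{equation}
The last bound follows from Proposition \ref{pr:known}(i) and the boundedness of the coefficients. Finally, the mismatch in variance $\zeta=\langle v-a\rangle$ satisfies, for a.e.\ $t$,
\begin{equation}\label{zetax}
\zeta_x=m\,\E\big[(v-a)(q_1-g_1)+v_x-k_x-\lambda_x\,\big|\,x\big].
\end{equation}

As in \cite{LSZ}, derivatives in $y$ can be moved at no cost, since $\lambda$ does not depend on $y$. We use this in the following form.

\begin{lemma}\label{le:transfer}
Let $\Phi:\R^d\to\R^d$ be measurable and $C^1$ in $y$, with $\Phi$ and $\nabla_y\Phi$ of polynomial growth in $y$. Then, for a.e.\ $(t,x)$ with $m>0$,
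\[
\big|\E[\Phi\cdot q|x]-\E[\Phi_1u|x]\big|\le C\,\E\big[|\nabla_y\Phi|+\tau^{-1/2}\xi|\Phi|\,\big|\,x\big].
\]
\end{lemma}

\noindent\textbf{Proof.} Let primes denote $y$-components. We have $u=q_1+\kappa\cdot q'$, where $\kappa=\gamma h/a$ and $\nabla_y\kappa$ are bounded. Thus $\Phi\cdot q-\Phi_1u=\Theta\cdot q'$ with $\Theta=\Phi'-\Phi_1\kappa$. An integration by parts in $y$ gives $\E[\Theta\cdot q'|x]=\E[\Theta\cdot g'-\dv_y\Theta\,|x]$, and \eqref{sizes} applies. \hfill$\Box$

\medskip

Our weight and the corresponding entropy are
\[
\omega=k+v,\qquad F(t)=1+\sup\omega+\E[\omega\log r].
\]
Since $\E[(\log r)^-]\le1$, we have $F\ge1$ and $\E[|\log r|]\le CF$. Weighted entropies are familiar from cross-diffusion systems, see \cite{CDJ}. The use of the one-sided condition \eqref{sector} below is modeled on the circle criterion of control theory.

\begin{proposition}\label{pr:entropy}
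Let $(p,\lambda)$ be a regular pair such that, for a.e.\ $t$,
\begin{equation}\label{sector}
\int_\R\lambda_x\zeta_x\dd x\ge-C\,\E[1+|\lambda_x|].
\end{equation}
Then $F$ agrees a.e.\ with an absolutely continuous function starting at $1+\sup\omega$, and
\begin{equation}\label{entropy}
F'+c\,\E[Aq\cdot q+\lambda_x^2]\le CF+\frac{C}{\sqrt\tau}\,\E\big[|\lambda_x|\,\xi+\varrho^4\big].
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} \emph{Step 1: the chain rule.} Equation \eqref{FP} reads $\partial_tp+\dv(pw)=0$, where $pw=p\bb-\frac12\dv(pA)$. That is,
\[
w=\bb-\tfrac12\dv A^0-\tfrac12\lambda_x\mathbf{e}_1-\tfrac12A(q-g),
\]
with $\mathbf{e}_1$ the first basis vector. For a regular pair, $w\in L^2(p\dd z\dd t)$. Test the equation with $\omega(1+\log r)$, and integrate by parts once more in the term containing $\nabla\omega$. This yields
\begin{equation}\label{chain}
F'=\E\Big[\omega_t\log r+(1+\log r)L\omega+\tfrac12A\nabla\omega\cdot q+\omega\,w\cdot q-\omega\,\partial_t\log\Gamma\Big].
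\end{equation}

We justify \eqref{chain} by the usual smoothing (cf.\ \cite[Section 8.1]{AGS}). Let a subscript $\alpha$ denote convolution in $z$ with a Gaussian kernel of variance $\alpha$. Then $p_\alpha$ is smooth and $|\log p_\alpha|\le C_{\alpha,\eps}(1+|z|^2)$. Hence the time-integrated identity holds with $p_\alpha$, $(pw)_\alpha$, $(pA)_\alpha$, $(p\bb)_\alpha$ in place of $p$, $pw$, $pA$, $p\bb$. By Jensen's inequality,
\[
\frac{|(pw)_\alpha|^2}{p_\alpha}\le(p|w|^2)_\alpha,\qquad\frac{|\nabla p_\alpha|^2}{p_\alpha}\le\Big(\frac{|\nabla p|^2}{p}\Big)_\alpha,
\]
and
\[
p_\alpha\log^2p_\alpha\le C(p^{1+2/d})_\alpha+C(1+|z|)^{d+1}p_\alpha+C(1+|z|)^{-d-1}.
\]
The Gagliardo--Nirenberg inequality for $\sqrt p$ shows that $p^{1+2/d}\in L^1(\mathrm{d}z\dd t)$, so all the right-hand sides converge in $L^1(\mathrm{d}z\dd t)$ as $\alpha\to0$. By generalized dominated convergence, $(pw)_\alpha/\sqrt{p_\alpha}$, $\nabla\sqrt{p_\alpha}$ and $\sqrt{p_\alpha}\log p_\alpha$ converge in $L^2$ to $\sqrt p\,w$, $\nabla\sqrt p$ and $\sqrt p\log p$. This gives \eqref{chain}.

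\smallskip
\emph{Step 2: removing the Gaussian part.} We have $\partial_t\log\Gamma=\frac12(A_*g\cdot g-d/\tau)$. Since $A_*g=(z-z_0)/\tau$, an integration by parts gives
\[
\E[\omega A_*g\cdot q]=\E\big[\omega(A_*g\cdot g-d/\tau)-\nabla\omega\cdot A_*g\big].
\]
Substituting this and the formula for $w$ into \eqref{chain}, we find
\begin{equation}\label{step2}
F'\le-\tfrac12\E[\omega Aq\cdot q+\omega\lambda_xq_1]+\E[\Phi\cdot q]+CF+C\tau^{-1/2},
\end{equation}
where
\[
\Phi=\tfrac12A\nabla\omega+\omega\big(\bb-\tfrac12\dv A^0\big)+\tfrac12\omega(A-A_*)g.
\]
By \eqref{sizes}, $|\Phi|\le C\varrho^2$ and $|\nabla_y\Phi|\le C\varrho/\sqrt\tau$. Lemma \ref{le:transfer} therefore gives
\begin{equation}\label{Phi}
\E[\Phi\cdot q]\le C\,\E[\varrho^2|u|]+C\tau^{-1/2}\,\E[\varrho^3].
\end{equation}

\smallskip
\emph{Step 3: the derivative of $\lambda$.} Combining \eqref{zetax} and \eqref{sector}, we get
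\[
0\le-\E\big[(a-v)\lambda_xq_1+\lambda_x^2\big]+C+C\tau^{-1/2}\,\E[|\lambda_x|\xi].
\]
Add half of this inequality to \eqref{step2}, and note that $\omega+a-v=2k+\lambda$. Then apply Lemma \ref{le:transfer} to the vector field $(2k+\lambda)\lambda_x\mathbf{e}_1$. The result is
\[
F'\le-\tfrac12\E\big[\omega Aq\cdot q+(2k+\lambda)\lambda_xu+\lambda_x^2\big]+\E[\Phi\cdot q]+CF+C\tau^{-1/2}\,\E[1+|\lambda_x|\xi].
\]
Recall that $Aq\cdot q\ge au^2$. The choice of the weight is explained by the identity
\begin{equation}\label{disc}
4\omega a-(2k+\lambda)^2=4vk+\lambda(4v-\lambda)\ge4\nu^2.
\end{equation}
All the coefficients being bounded, \eqref{disc} shows that
\[
\omega Aq\cdot q+(2k+\lambda)\lambda_xu+\lambda_x^2\ge c\,(Aq\cdot q+\lambda_x^2).
\]
Young's inequality absorbs the first term of \eqref{Phi}, and \eqref{entropy} follows. \hfill$\Box$

\subsection{The regularized SDE}\label{se:2.3}

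We now need approximations that satisfy \eqref{sector}. We replace the conditional expectation by a constrained ridge regression. Unconstrained ridge regression was used to regularize conditional expectations in \cite{BBBS}.

Let $\eta\in C_c^\infty(\R)$ be an even probability density, and let $\eta_N(x)=N\eta(Nx)$. For $t\in[0,T]$ and a probability measure $\mu$ on $\R^d$ with a finite first moment, let $\ell$ minimize
\begin{equation}\label{ridge}
\frac1{2N}\int_\R\ell^2\dd x+\frac12\int\big(v-k-\lambda^\ell\big)^2\dd\mu,\qquad\text{where }\lambda^\ell=\delta_\eps+v\,(\eta_N*\ell),
\end{equation}
over all $\ell\in L^2(\R)$ with $0\le\ell\le1$. Denote the resulting function $\lambda^\ell$ by $\Lambda_N(t,\cdot,\mu)$. It takes values in $[\delta_\eps,\delta_\eps+v]\subset(0,2v]$.

\begin{lemma}\label{le:reg}
Replace the last line of \eqref{main} by $\lambda(t,\cdot)=\Lambda_N(t,\cdot,\mathcal L(Z_t))$, and give $Z_0$ the density $\Gamma(0,\cdot)$. The resulting system has a solution. Its densities $p_N$ and its coefficient $\lambda_N$ form a regular pair, and
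\[
\sup_N\int_0^T\!\!\int\frac{|\nabla p_N|^2}{p_N}\dd z\dd t<\infty.
\]
\end{lemma}

\noindent\textbf{Proof.} The functional \eqref{ridge} is $\frac1N$-strongly convex on $L^2(\R)$. Its gradient is $\frac1N\ell-\eta_N*(v\zeta)$, where $\zeta$ is the $x$-marginal of $(v-k-\lambda^\ell)\mu$. So the minimizer exists, is unique, and satisfies
\begin{equation}\label{EL}
\ell=\Pi\big(N\,\eta_N*(v\zeta)\big),
\end{equation}
with $\Pi$ the projection onto $[0,1]$.

If $\|\psi\|_{L^2}\le1$, then $v\,(v-k-\lambda^\ell)(\eta_N*\psi)$ is bounded and Lipschitz in $(t,z)$, with constants depending only on $N$ and the data. Hence the gradient is Lipschitz in $(t,\mu)$ for the $1$-Wasserstein distance, uniformly in $\ell$. By strong convexity, so is the minimizer. It follows that $\Lambda_N$ and $\sqrt{\Lambda_N}$ are Lipschitz in $(t,x,\mu)$. The system thus has a solution by the standard contraction argument (cf.\ \cite[Chapter I]{Szn}). The pair $(p_N,\lambda_N)$ is regular by Proposition \ref{pr:known}(ii).

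We check \eqref{sector}, dropping the index $N$ from $p_N$ and $\lambda_N$. Put $\widetilde\ell=\eta_N*\ell$. Since $\Pi$ is non-decreasing, \eqref{EL} gives
\[
\int\widetilde\ell_x\,(v\zeta)_x\dd x=\int\ell_x\,\big(\eta_N*(v\zeta)\big)_x\dd x\ge0.
\]
As $\lambda_x=v\widetilde\ell_x+v_x\widetilde\ell$, we deduce
\[
\int\lambda_x\zeta_x\dd x\ge-\int\big(v_x\widetilde\ell_x+(v_x\widetilde\ell)_x\big)\,\zeta\dd x\ge-C\,\E[1+|\lambda_x|],
\]
where we used $|\zeta|\le Cm$ and $|\widetilde\ell_x|\le C(1+|\lambda_x|)$.

Proposition \ref{pr:entropy} now applies. Here $\tau\ge\eps$ and $\varrho\le\xi+C/\sqrt\eps$. The inequalities of Young and Gronwall therefore give $\int_0^T\E[Aq\cdot q]\dd t\le C_\eps$. Since $\lambda\ge\delta_\eps>0$, this bounds the Fisher information uniformly in $N$. \hfill$\Box$

\subsection{The non-degenerate PDE}\label{se:2.4}

Next we let $N\to\infty$. The following elementary criterion will be needed twice.

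\begin{lemma}\label{le:compact}
Let $f_j$ be functions on $(0,T)\times\R^{d'}$ such that $\int(1+|z|)|f_j(t,z)|\dd z$ and $\int_0^T\!\int|\nabla f_j|\dd z\dd t$ are uniformly bounded. If the measures $f_j(t,z)\dd z$ converge weakly for a.e.\ $t$, then $(f_j)$ converges in $L^1((0,T)\times\R^{d'})$.
\end{lemma}

\noindent\textbf{Proof.} Convolve in $z$ with a smooth probability density supported in a ball of radius $\alpha$. This changes $f_j$ by at most a constant times $\alpha$ in $L^1$, uniformly in $j$. For fixed $\alpha$, the convolutions are bounded, have uniformly small tails, and converge a.e. So they converge in $L^1$, and $(f_j)$ is a Cauchy sequence. \hfill$\Box$

\begin{proposition}\label{pr:eps}
There is a regular pair $(p,\lambda)$ with $\lambda=\max\{\delta_\eps,v-\theta\}$. For every $\psi(t,z)$ that is bounded together with its gradient in $z$, it satisfies
\begin{equation}\label{avg}
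\int_\R\frac{|\partial_x\langle\psi\rangle|^2}{m}\dd x\le C_\psi\Big(J(t)+\frac1t\Big),\qquad\text{where }\int_0^TJ(t)\dd t\le C.
\end{equation}
The constants $C_\psi$ and $C$ do not depend on $\eps$.
\end{proposition}

\noindent\textbf{Proof.} \emph{Step 1: the limit.} The processes of Lemma \ref{le:reg} have uniformly bounded coefficients, so their laws are tight. Along a subsequence, their marginal laws converge weakly at every time, $p_N\to p$ in $L^1$ by Lemma \ref{le:compact}, and $\lambda_N\to\lambda$ weakly-$*$ in $L^\infty$. The operator $L$ is affine in $\lambda$, so $p$ solves \eqref{FP} with this $\lambda$. The Fisher information of $p$ is finite by lower semicontinuity.

Compare the minimizer in \eqref{ridge} with any measurable $\ell'(t,x)\in[0,1]$ of compact support, integrate in $t$, and let $N\to\infty$. Weak lower semicontinuity yields
\[
\int_0^T\E\big[(v-k-\lambda)^2\big]\dd t\le\int_0^T\E\big[(v-k-\delta_\eps-v\ell')^2\big]\dd t.
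\]
By dominated convergence, the restriction on the support can be dropped. Thus, a.e.\ on $\{m>0\}$, $\lambda$ is the projection of $v-\theta$ onto $[\delta_\eps,\delta_\eps+v]$. As $\theta\ge0$, this projection is $\max\{\delta_\eps,v-\theta\}$. We define $\lambda$ by the same formula on $\{m=0\}$.

\smallskip
\emph{Step 2: the limit is a regular pair.} For a.e.\ $t$, the functions $m$ and $\langle k\rangle$ belong to $W^{1,1}(\R)$. So $\lambda$ is locally absolutely continuous on the open set $\{m>0\}$. There, $|\lambda_x|\le C+C\,\E[|\nabla p|/p\,|\,x]$, which gives $\int_0^T\E[\lambda_x^2]\dd t<\infty$.

To extend the product rule across $\{m=0\}$, multiply $\lambda p$ by $\chi(m/\alpha)$, where $\chi$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. The extra term has $L^1$ norm at most $C\int_{\{\alpha\le m\le2\alpha\}}|m_x|\dd x$, which tends to $0$ with $\alpha$.

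We have $\zeta=0$ on $\{\lambda>\delta_\eps\}$, and $\lambda_x=0$ a.e.\ on $\{\lambda=\delta_\eps\}$. Hence $\lambda_x\zeta_x=0$ a.e., and \eqref{sector} holds.

\smallskip
\emph{Step 3: uniform bounds.} Since $\lambda_*\ge\delta_\eps$,
\[
|\lambda-\lambda_*|\le\E\big[|v-k-\lambda_*|\,\big|\,x\big]\le C\sqrt\tau\;\E[\xi|x].
\]
Therefore $\E[\varrho^4]\le C$. On $\{\lambda>\delta_\eps\}$ we have $\zeta_x=0$ a.e., so we can solve \eqref{zetax} for $\lambda_x$. Apply Lemma \ref{le:transfer} to $(v-a)\mathbf{e}_1$ and use \eqref{sizes} to get
\[
|\lambda_x|\le C\,\E\big[\sqrt\tau\,\varrho\,|u|+\varrho^2\,\big|\,x\big].
\]
This bound holds trivially on $\{\lambda=\delta_\eps\}$. By the inequalities of H\"older and Jensen,
\[
\tau^{-1/2}\,\E[|\lambda_x|\xi]\le C\,\E[u^2]^{1/2}+C\tau^{-1/2}.
\]
Put $J=\E[Aq\cdot q]\ge\nu\,\E[u^2]$. Then \eqref{entropy} becomes $F'+cJ\le CF+Ct^{-1/2}$, and Gronwall's inequality gives $\int_0^TJ\dd t\le C$.

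Finally, $\partial_x\langle\psi\rangle=m\,\E[\psi_x+\psi\,(q_1-g_1)|x]$. By Lemma \ref{le:transfer},
\[
|\partial_x\langle\psi\rangle|\le C_\psi\,m\,\E\big[|u|+\tau^{-1/2}\xi\,\big|\,x\big],
\]
which implies \eqref{avg}. \hfill$\Box$

\section{Proof of Theorem \ref{th:main}}\label{se:3}

\subsection{Convergence of the conditional expectation}

Let $(p^\eps,\lambda^\eps)$ be the pairs of Proposition \ref{pr:eps}. By Proposition \ref{pr:known}(i) and tightness, there is a sequence $\eps\to0$ along which $p^\eps(t,z)\dd z$ converges weakly, for every $t$, to a continuous curve $\mu_t$. The initial law $\mu_0$ is the point mass at $z_0$. When $\delta=0$, we do not claim that $\mu_t$ has a density. Only its averages in $y$ are needed.

\begin{lemma}\label{le:cond}
Let $\psi$ be bounded together with its gradient in $z$. For a.e.\ $t$, the $x$-marginal of $\psi\mu_t$ has a density $\langle\psi\rangle$, and $\int_0^Tt\int_\R|\partial_x\langle\psi\rangle|^2/m\dd x\dd t<\infty$, where $m=\langle1\rangle$. Define $\theta=\langle k\rangle/m$ as before, and $\lambda=\max\{\delta,v-\theta\}$. Then, along a subsequence,
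\[
\langle\psi\rangle^\eps\to\langle\psi\rangle\quad\text{and}\quad\lambda^\eps\langle\psi\rangle^\eps\to\lambda\langle\psi\rangle\qquad\text{in }L^1((0,T)\times\R).
\]
\end{lemma}

\noindent\textbf{Proof.} By \eqref{avg} and the Cauchy--Schwarz inequality,
\[
\int_\R|\partial_x\langle\psi\rangle^\eps|\dd x\le C_\psi\big(J^\eps(t)^{1/2}+t^{-1/2}\big).
\]
Lemma \ref{le:compact} gives the first convergence, and hence the existence of the density. The gradient bound follows from \eqref{avg} and the lower semicontinuity of the convex functional $(f,m)\mapsto\int_0^Tt\int f_x^2/m$.

Taking $\psi=1$ and $\psi=k$, we find a subsequence along which $\lambda^\eps\to\lambda$ a.e.\ on $\{m>0\}$. Since $|\langle\psi\rangle|\le C_\psi m$ and the $\lambda^\eps$ are uniformly bounded, the second convergence follows. \hfill$\Box$

\subsection{Main line of the argument}

\noindent\textbf{Proof of Theorem \ref{th:main}.} The only term of \eqref{FP} that involves $\lambda^\eps$ is
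\[
\frac12\int_0^t\!\!\int_\R\lambda^\eps\,\langle\varphi_{xx}-\varphi_x\rangle^\eps\dd x\dd s.
\]
It converges by Lemma \ref{le:cond}, and the other terms converge because $p^\eps\dd z\to\mu_t$ weakly. So $(\mu_t)$ solves \eqref{FP} with $\lambda=\max\{\delta,v-\theta\}$. Proposition \ref{pr:known}(i) provides a weak solution of the first two equations of \eqref{main} with marginal laws $\mu_t$. For it, $\theta(t,X_t)=\E[k(t,Z_t)|X_t]$ a.s.\ for a.e.\ $t$, so the third equation holds as well. Claim (i) is part of Lemma \ref{le:cond}.

\medskip
We turn to claim (ii), using the local time method of \textsc{Le Gall} \cite{LG}. By Lemma \ref{le:cond}, the function
\[
K(t)=\int_\R\frac{m_x^2+\langle k\rangle_x^2}{m}\dd x
\]
is locally integrable on $(0,T]$. For each $t$ with $K(t)<\infty$, define $\theta$ from the continuous versions of $m$ and $\langle k\rangle$. The weak derivatives of $\sqrt m$ and $\theta\sqrt m$ then have squared $L^2$ norms at most $CK(t)$. For any $x,x'$,
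\[
\big(\theta(x)-\theta(x')\big)\sqrt{m(x)}=(\theta\sqrt m)(x)-(\theta\sqrt m)(x')-\theta(x')\big(\sqrt{m(x)}-\sqrt{m(x')}\big).
\]
Consequently,
\begin{equation}\label{holder}
|\theta(t,x)-\theta(t,x')|^2\le C\,|x-x'|\,\frac{K(t)}{m(t,x)}.
\end{equation}

Freeze $\lambda$. Let $X$ have the law constructed above, and let $X'$ be any other solution driven by the same $B$ and $W$. The equation for $Y$ is autonomous and Lipschitz, so both solutions have the same $Y$. The difference $D=e^X-e^{X'}$ is a continuous local martingale. As long as $|X|,|X'|\le R$, the bounds \eqref{holder} and $\lambda\ge\delta>0$ give
\[
\mathrm{d}[D]_t\le C_{R,\delta}\,|D_t|\Big(1+\frac{K(t)}{m(t,X_t)}\Big)\dd t.
\]
Since $X_t$ has the density $m(t,\cdot)$, we have for $t_0>0$
\[
\E\bigg[\int_{t_0}^T\frac{K(t)\,\mathbf{1}_{\{|X_t|\le R\}}}{m(t,X_t)}\dd t\bigg]\le2R\int_{t_0}^TK(t)\dd t<\infty.
\]
Thus $\int_{t_0}^T\mathbf{1}_{\{D_t\ne0\}}|D_t|^{-1}\dd[D]_t<\infty$ a.s. By \cite[Chapter IX, Lemma 3.3]{RY}, the local time of $D$ at zero is constant on $[t_0,T]$. As $t_0>0$ is arbitrary, it vanishes. So $|D|$ is a non-negative local martingale starting from $0$, and $X=X'$.

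Following Yamada and Watanabe (see \cite[Section 5.3.D]{KS}), any weak solution of the frozen SDE can be realized together with $X$, conditionally independently given $(B,W)$. Applying the above to a copy of $X$ shows that $X$ is a strong solution. Applying it to an arbitrary solution shows that every solution is this same functional of $(B,W)$. \hfill$\Box$

\section{Proofs of Theorem \ref{th:calib} and Corollary \ref{cor}, and further discussion}\label{se:4}

\noindent\textbf{Proof of Theorem \ref{th:calib}.} The last line of \eqref{main} gives
\[
\E[k(t,Z_t)+\lambda(t,X_t)|X_t]=v(t,X_t)+\Delta_t.
\]
Fix $t$ and $\varphi\in C_b^\infty(\R)$. The function $U(s,x)=\E[\varphi(X_t^*)|X_s^*=x]$ is smooth with bounded derivatives, and it solves $U_s+\frac12v\,(U_{xx}-U_x)=0$. By It\^o's formula,
\begin{equation}\label{dual}
\E[\varphi(X_t)]-\E[\varphi(X_t^*)]=\frac12\int_0^t\E\big[\Delta_s\,(U_{xx}-U_x)(s,X_s)\big]\dd s.
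\end{equation}
This proves the ``if'' part of (i). Conversely, suppose that the marginal laws agree up to time $t_1$. Then
\[
0=\E[X^*_{t_1}]-\E[X_{t_1}]=\frac12\int_0^{t_1}\E[\Delta_s]\dd s,
\]
so $\Delta$ vanishes a.e.\ on $[0,t_1]$.

The first inequality in (ii) follows from \eqref{dual} and Jensen's inequality. For the second, $\delta+k-v$ is negative in a neighborhood of $(0,z_0)$ by Assumption A(b). As the coefficients are bounded, $(s,Z_s)$ lies outside that neighborhood with probability at most $Ce^{-c/s}$. \hfill$\Box$

\medskip

\noindent\textbf{Proof of Corollary \ref{cor}.} Put $X=\log S$ and $Y=\log I$. We are in the setting of \eqref{main} with
\[
\gamma=\sigma(t,e^y),\qquad b=-\tfrac12\gamma^2,\qquad h=\beta\gamma,\qquad v=v_{\rm loc}(t,e^x).
\]
Claim (i) is Theorem \ref{th:main} with $\delta=0$. Under the hypothesis of (ii), we have $\Delta=0$, so the truncation is inactive and Theorem \ref{th:calib}(i) applies. If $\inf(v-k)>0$, the same holds for small $\delta>0$, and Theorem \ref{th:main}(ii) gives a strong solution.

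For (iii), take $T=\beta=s_0=i_0=1$. Choose $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ whose integral against the Gaussian law $\mathcal N(-1,2)$ is smaller than its integral against $\mathcal N(-\frac12,1)$. For small $\alpha>0$, let $\chi:[0,1]\to[0,1]$ be smooth, with $\chi=0$ on $[0,1-\alpha]$ and $\chi(1)=1$. Define
\[
\sigma^2(t,e^y)=1+\chi(t)\psi(y),\qquad v(t,x)=\sigma^2(t,e^x)+\alpha+1-\chi(t).
\]
Then \eqref{rule} holds strictly, and $\lambda_*=1+\alpha$. As $\alpha\to0$, the laws of $X_1^*$ and $Y_1$ tend to $\mathcal N(-1,2)$ and $\mathcal N(-\frac12,1)$, respectively. Hence, for small $\alpha$,
\[
\E[v(1,X^*_1)]-\E[k(1,Y_1)]=\alpha+\E[\psi(X_1^*)]-\E[\psi(Y_1)]<0.
\]
By continuity, $\E[v(t,X_t^*)]<\E[k(t,Y_t)]$ for all $t$ near $1$. On the other hand, a solution of \eqref{JS} would solve \eqref{main} with $\delta=0$ and $\Delta=0$. Theorem \ref{th:calib}(i) would then give $\E[v(t,X_t^*)]=\E[v(t,X_t)]\ge\E[k(t,Y_t)]$ for a.e.\ $t$, a contradiction. \hfill$\Box$

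\medskip

We close with a geometric reading of the weight. For a general $\omega$, Step 3 in the proof of Proposition \ref{pr:entropy} requires
\[
(\omega+a-v)^2<4\omega a.
\]
By the law of cosines, this says that $\sqrt\omega$, $\sqrt a$ and $\sqrt v$ are the sides of a non-degenerate triangle. A weight that does not depend on $y$ violates this as soon as $\sqrt a$ oscillates in $y$ by more than $2\sqrt v$. The unweighted entropy would therefore impose a restriction on $\beta$ in this argument. The weight has to follow the variance $a$ of $X$, as the time change in \cite{LSZ} does, but it only has to do so within the slack that the triangle inequality allows. That slack is what lets us use the smooth function $k+v$ in place of the rough function $k+\lambda$.

\end{document}
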